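# Weak-coupling law for the pseudogap temperature of a two-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-coupling limit of the pseudogap temperature $T^*$ of a uniform two-dimensional Fermi gas, defined by the closing of the dip in the density of states $\rho(\omega)$. All self-energy diagrams through third order in $g=1/\ln(k_Fa_{2D})$ are included, and the continuation to real frequencies is done analytically. At second order, $\rho(\omega)$ increases through the Fermi level, with a slope that vanishes at $\omega=T=0$. At third order, pairing fluctuations produce a cusp. Their competition gives $T^*/T_F\simeq c/\ln(k_Fa_{2D})$, where the universal constant $c$ is given by explicit integrals. Thus $T^*$ is linear in $g$, whereas the superfluid transition temperature is exponentially small. Well below $T^*$, the pseudogap size is $(16-20\ln2)\sqrt C/m$, where $C$ is Tan's contact. The self-consistent $T$-matrix approximation reproduces both laws.

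## 1. Introduction

Confining a Fermi gas to a plane strengthens its pairing fluctuations, and a pairing gap has been reported in the normal state of such a gas [1]. A basic question is how far above the Berezinskii–Kosterlitz–Thouless (BKT) transition these fluctuations leave a dip in the density of states (DOS) $\rho(\omega)$. The temperature at which the dip closes is the pseudogap temperature $T^*$.

So far, $T^*$ has been obtained numerically from approximate theories. Marsiglio *et al.* [2] used the non-self-consistent $T$-matrix approximation. Matsumoto, Hanai, Inotani, and Ohashi [3] used the self-consistent one (SCTMA) with Padé continuation, and found that $T^*$ varies little for $0\lesssim\ln(k_Fa_{2D})\lesssim2$. They also compared the pseudogap size with Tan's contact, but did not obtain a relation between the two in SCTMA. Bauer, Parish, and Enss [4] required a 25% depletion of the DOS, and concluded that their crossover temperature approaches the transition temperature at weak coupling. Quantum Monte Carlo work [5] has examined thermodynamic signatures of the pseudogap rather than $\rho(\omega)$.

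In this paper, we solve the problem in the weak-coupling limit, using the dip criterion of Refs. [2,3] and no $T$-matrix approximation. We find

$$
\frac{T^*}{T_F}=\frac{c+o(1)}{\ln(k_Fa_{2D})},\qquad \ln(k_Fa_{2D})\to\infty, \tag{1}
$$

where $c>0$ is given in Eq. (12) and is roughly $1.1$. In the same limit $T_{\rm BKT}/T_F\propto1/(k_Fa_{2D})$ [6], so that $T^*/T_{\rm BKT}$ diverges. We also obtain the low-temperature shape of the pseudogap in closed form, and relate its size to the contact.

The problem is closely connected with the zero-bias anomaly of a clean metal. The suppression of the DOS by pairing fluctuations is a classic result [7], and Coulomb interactions give an $|\omega|$ term in two dimensions [8]. For short-range interactions, however, Chubukov *et al.* [9] showed that the $|\omega|$ terms cancel at second order. Sedrakyan, Mishchenko, and Raikh [10] studied third-order $2k_F$ processes, which contribute at order $(\text{energy})^{3/2}$. We show that an $|\omega|$ term does appear at third order, from pairs of small total momentum. Whether it makes a dip depends on the regular slope of the DOS, which we therefore also calculate.

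Section 2 sets up the expansion. Section 3 gives the DOS and derives Eq. (1), and Sec. 4 treats the pseudogap size and the contact. The diagrams are evaluated in the Appendices. We set $\hbar=k_B=1$ and take a unit area. Unless units are displayed, $2m=k_F=1$, so that $\varepsilon_F=T_F=1$.

## 2. Formulation

The system is the spin-balanced gas with Hamiltonian

$$
H=\sum_{\mathbf p,\sigma}(\varepsilon_{\mathbf p}-\mu)c^\dagger_{\mathbf p\sigma}c_{\mathbf p\sigma}
-U\sum_{\mathbf p,\mathbf p',\mathbf q}c^\dagger_{\mathbf p\uparrow}c^\dagger_{\mathbf q-\mathbf p\downarrow}c_{\mathbf q-\mathbf p'\downarrow}c_{\mathbf p'\uparrow}. \tag{2}
$$

Here $\varepsilon_{\mathbf p}=p^2/2m$, $1/U=\sum_{\mathbf p}(2\varepsilon_{\mathbf p}+E_b)^{-1}$, and $E_b=1/(ma_{2D}^2)$. The free DOS per spin is $\rho_0=m/2\pi$. Our small parameters are

$$
g=1/\ln(k_Fa_{2D}),\qquad \lambda=\max(T,|\omega|)/\varepsilon_F .
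$$

We expand about $G_0=(i\omega_n-\xi_{\mathbf p})^{-1}$, with $\xi_{\mathbf p}=\varepsilon_{\mathbf p}-\tilde\mu$. We choose $\tilde\mu$ so that the Fermi function $f(\varepsilon)=[e^{(\varepsilon-\tilde\mu)/T}+1]^{-1}$ gives the actual density, $\int_0^\infty f\,d\varepsilon=1$. Then $\tilde\mu=1$ up to exponentially small terms.

The counterterm $\mu-\tilde\mu$ cancels the Hartree energy, leaving a constant of order $g^2$. A constant self-energy only displaces the band bottom. It therefore does not affect the DOS near the Fermi level before order $g^4$.

Let $\Pi$ and $\chi$ be the free particle-particle and particle-hole bubbles. We define the coupling-independent functions $\ell(q,i\nu)$ and $h(q,i\nu)$ by

$$
\frac1U-\Pi=\rho_0\left(\frac1g+\ell\right),\qquad \chi=\rho_0(1-h). \tag{3}
$$

Apart from constants, the self-energy has one diagram at second order, given in Appendix A. At third order it has two:

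$$
\Sigma_{pp}=-\frac{g^3}{\rho_0}T\sum_{\mathbf q,\nu}\ell^2\,G_0(\mathbf q-\mathbf p,i\nu-i\omega_n), \tag{4}
$$

$$
\Sigma_{ph}=-\frac{g^3}{\rho_0}T\sum_{\mathbf q,\nu}(1-h)^2\,G_0(\mathbf p+\mathbf q,i\omega_n+i\nu). \tag{5}
$$

SCTMA contains $\Sigma_{pp}$ but omits $\Sigma_{ph}$. Through third order,

$$
\rho(\omega)=\rho_0-\frac1\pi\,{\rm Im}\,\delta G(i\omega_n\to\omega+i0),\qquad \delta G=\sum_{\mathbf p}G_0^2\,\Sigma. \tag{6}
$$

We consider $g^N\le T\ll1$, with any fixed $N>1$. Here $g\ln(1/T)\to0$, so the gas is far from the Cooper instability.

Higher orders are estimated by the usual Fermi-liquid power counting [11]. At each order, the DOS approaches its value at $\omega=T=0$ as $\lambda$ times a power of $\ln\lambda$. The factor $\lambda$ comes from a sum over soft frequencies, and the logarithms come from the vertices. The omitted terms in $\partial_\omega\rho$ are therefore of order $g^4$, up to powers of $\ln T$. Any bound $g^4T^{-\gamma}$ with $\gamma<1$ would suffice for Eq. (1). Our results are asymptotically exact in this standard perturbative sense; we do not attempt a mathematical construction of the series.

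## 3. Pseudogap regime in the weak-coupling limit

The diagrams of Sec. 2 give, for $\lambda\to0$,

$$
\boxed{\;\frac1{\rho_0}\frac{\partial\rho}{\partial\omega}
=g^2\,T\,\phi\!\left(\frac\omega T\right)[1+O(\lambda)]
+g^3\left[b+\psi\!\left(\frac\omega T\right)+o(1)\right].\;} \tag{7}
$$

The three ingredients, derived in Appendices A, B, and C, respectively, are

$$
\phi(x)=\frac14\ln\left(2\cosh\frac x2\right),\qquad b=\frac32\ln2-1,\qquad
\psi(x)=\frac1\pi\int_0^\infty d\tau\,\tau\,w(\tau)\sin\frac{x\tau}\pi . \tag{8}
$$

The weight $w$ is positive and is given by

$$
w(\tau)=\int_0^\infty da\,\frac{\Lambda(a,\tau+a)-\Lambda(a,\tau)}{a\,\sinh a\,\sinh(\tau+a)}. \tag{9}
$$

Here $\Lambda(a,\sigma)=0$ for $\sigma\le a$, and otherwise

$$
\Lambda(a,\sigma)=\left(1-\frac a\sigma\right)M(a,\sigma),\qquad
M(a,\sigma)=\frac{\sqrt{a\sigma}}\pi\int_a^\sigma\frac{\coth r\,dr}{\sqrt{(r-a)(\sigma-r)}}. \tag{10}
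$$

The function $\psi$ is odd, continuous, and bounded, with

$$
\psi(\pm\infty)=\pm(1-\ln2). \tag{11}
$$

Since $\phi(x)\ge\max(\frac14\ln2,\frac18|x|)$, the second-order term in Eq. (7) is positive and cannot make a dip. However, it is only of size $g^2\lambda$. The third-order term is negative for $\omega\ll-T$, because $1-\ln2=0.307$ exceeds $b=0.040$. The two terms compete when $\lambda\sim g$.

To locate the threshold, define

$$
c=\max_{x\in\mathbb R}\frac{\psi(x)-b}{\phi(x)}. \tag{12}
$$

The ratio is continuous and vanishes as $|x|\to\infty$. By Eq. (11), it is positive for large positive $x$. Hence the maximum is attained at some finite $x_0$, and $0<c<\infty$. Since $\psi$ is odd and $\phi$ is even,

$$
b+\psi(x)\ge-c\,\phi(x),
$$

with equality at $x=-x_0$. Now write $T=tg$ and fix a small $\eta>0$.

**Above the threshold, $t\ge c+\eta$.** The right-hand side of Eq. (7) is at least

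$$
g^3\Big\{\big[t(1-O(\lambda))-c\big]\phi(\omega/T)+o(1)\Big\}.
$$

This is positive for $\lambda\le\lambda_0$, where $\lambda_0$ depends on $\eta$ but not on $g$. The DOS is then strictly increasing in the window $|\omega|\le\lambda_0$, at all temperatures from $(c+\eta)g$ to $\lambda_0$.

**Below the threshold, $t\le c-\eta$.** At $\omega=-x_0T$, the slope is $g^3[(t-c)\phi(x_0)+o(1)]<0$. At $\omega=\pm Kg$, it is positive for a sufficiently large constant $K$, because $\psi$ is bounded. The DOS therefore has a peak followed by a dip, both within $O(g)$ of the Fermi level.

Since $\eta$ is arbitrary, the dip closes at $T^*=[c+o(1)]g$, which is Eq. (1).

The size of $c$ can be estimated by a coarse hand quadrature of Eq. (9):

| $\tau$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $\tau^2w(\tau)$ | 0.61 | 0.71 | 0.65 | 0.44 | 0.25 | 0.13 | 0.06 |

The trapezoidal rule then gives $x_0\approx1.6$, $\psi(x_0)\approx0.32$, and $c\approx1.1$. These decimals are estimates and are not used in any derivation.

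Appendix B shows that $\Sigma_{ph}$ contributes to neither $b$ nor $\psi$. Consequently, SCTMA obeys Eq. (1) with the correct constant, although it is not exact at third order.

## 4. Pseudogap size and Tan's contact

For $T\ll|\omega|\ll1$, integrating Eq. (7) with Eq. (11) gives

$$
\frac{\rho(\omega)-\rho(0)}{\rho_0}\simeq\frac{g^2}{16}\,\omega|\omega|
+g^3\left[\left(\tfrac32\ln2-1\right)\omega+(1-\ln2)|\omega|\right]. \tag{13}
$$

For $g^N\le T\ll T^*$, the dip thus lies within $O(T)$ of the Fermi level. For $\omega>0$, Eq. (13) increases monotonically. For $\omega<0$, its slope is $g^2|\omega|/8-g^3(2-\frac52\ln2)$, which changes sign once.

The pseudogap therefore has a peak only at its lower edge. This accords with the observation in Ref. [3] that the lower peak is always present while the upper one can be missing.

Following Ref. [3], let $E_{\rm PG}$ be the distance from the dip to the lower peak. To leading order,

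$$
E_{\rm PG}=(16-20\ln2)\,g\,\varepsilon_F,\qquad
\frac{\rho_{\rm peak}-\rho_{\rm dip}}{\rho_0}=(4-5\ln2)^2g^4. \tag{14}
$$

The weak-coupling contact is $C=k_F^4g^2/4$ to leading order (see Ref. [4]), so that $\sqrt C/m=g\varepsilon_F$. Equations (1) and (14) become

$$
T^*\simeq c\,\frac{\sqrt C}m,\qquad
E_{\rm PG}\simeq(16-20\ln2)\frac{\sqrt C}m\approx2.137\,\frac{\sqrt C}m. \tag{15}
$$

The scale $\sqrt C/m$ has been used before as a measure of pairing [12]. In the static non-self-consistent approximation, it plays the role of a BCS gap [3]. Equation (15) shows that it does set the width of the pseudogap, though with a different coefficient.

The depletion, on the other hand, is only of order $g^4$. A criterion that demands a fixed fractional depletion, as in Ref. [4], is not met in the temperature range considered here. The two definitions of the pseudogap temperature thus give parametrically different scales at weak coupling.

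## 5. Summary

We have calculated the slope of the DOS of a two-dimensional Fermi gas near the Fermi level through third order in $g$. The second-order slope is positive but vanishes at $\omega=T=0$. As a result, the weak third-order pairing cusp makes a dip that survives up to $T^*\simeq cT_F/\ln(k_Fa_{2D})$. Both $T^*$ and the low-temperature pseudogap size are universal multiples of $\sqrt C/m$.

The slow decrease of $T^*$ is in line with the weak dependence on coupling found in Ref. [3]. Our formulas require $g\ll1$, however, and the $2k_F$ processes suggest relative corrections of order $\sqrt g$. They should not be used quantitatively for $\ln(k_Fa_{2D})\lesssim2$. They provide the limit that a calculation of the pseudogap must reproduce, including its numerical analytic continuation.

## Appendix A: Second order

### A.1 Representation at arbitrary temperature

Measure energies from the band bottom: $E=\tilde\mu+\omega$ and $z=E+i0$. Up to a constant,

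$$
\Sigma_2=\frac{g^2}{\rho_0^2}\sum_{\mathbf p_1,\mathbf p_2}
\frac{f_1-2f_1f_2+f_2f_3}{z+\varepsilon_1-\varepsilon_2-\varepsilon_3},\qquad
\mathbf p_3=\mathbf p+\mathbf p_1-\mathbf p_2 . \tag{A1}
$$

**The term linear in $f$.** This equals $(g^2/2\rho_0)\sum_{\mathbf p_1}f_1\ln(|\mathbf p+\mathbf p_1|^2-2z-2\varepsilon_1)$. Take first $z<-\varepsilon_1$, and put $\varepsilon=p^2$. The angular average of the logarithm is $\ln X$, where $X$ is the larger root of $X+\varepsilon\varepsilon_1/X=\varepsilon-\varepsilon_1-2z$. Equivalently,

$$
\varepsilon-z=\frac{(X+z)(X+\varepsilon_1)}{X-\varepsilon_1},\qquad X\ge-\varepsilon_1-2z.
$$

Integration by parts and partial fractions in $X$ give

$$
\int_0^\infty\frac{\ln X\,d\varepsilon}{(z-\varepsilon)^2}
=\frac{(z+\varepsilon_1)\ln(-z-\varepsilon_1)-2z\ln(-2z)}{z(z-\varepsilon_1)} .
$$

At $z=E+i0$ with $E>0$, the imaginary part is $\pi/E$. This term therefore contributes $-g^2\rho_0/(2E)$ to the DOS.

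**The terms quadratic in $f$.** We write the propagators as time integrals and perform the Gaussian momentum integral. With $u$ the ratio of the two times, this gives, for ${\rm Im}\,z>0$,

$$
\sum_{\mathbf p}\frac1{(z-p^2)^2(z'-|\mathbf p+\mathbf q|^2)}
=-\rho_0\int_0^{\pm\infty}\frac{(1+u)\,du}{[(1+u)(z+uz')-uq^2]^2}. \tag{A2}
$$

The sign in the upper limit is that of ${\rm Im}\,z'$.

For $f_1f_2$, we have $z'=z+\varepsilon_1-\varepsilon_2$, and the bracket is $(1+u)^2(z-\varepsilon_2)+|\mathbf p_2+u\mathbf p_1|^2$. We replace $\mathbf p_1$ by $\mathbf k=(\mathbf p_2+u\mathbf p_1)/(1+u)$.

For $f_2f_3$, we have $z'=\varepsilon_2+\varepsilon_3-z$. After $u\to-u$, the bracket is $(1-u^2)(z-\varepsilon_2)+|\mathbf p_2+u\mathbf p_3|^2$. We replace $\mathbf p_3$ by $\mathbf k=(\mathbf p_2+u\mathbf p_3)/|1-u^2|^{1/2}$.

Finally, we send $u\to1/u$, rename $\mathbf p_2$ as $\mathbf p$, and take the imaginary part. The result is

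$$
\frac{\delta\rho_2}{g^2\rho_0}=-\frac1{2E}+\frac{d\Phi}{dE},\qquad\Phi=\Phi_a+\Phi_b+\Phi_c, \tag{A3}
$$

where

$$
\begin{aligned}
\Phi_a&=-\int_0^Ed\varepsilon\,f(\varepsilon)\int_0^1\frac{u\,du}{1+u}\,\big\langle f(|\sqrt{1-u^2}\,\mathbf k-u\mathbf p|^2)\big\rangle,\\
\Phi_b&=\int_E^\infty d\varepsilon\,f(\varepsilon)\int_1^\infty\frac{u\,du}{1+u}\,\big\langle f(|\sqrt{u^2-1}\,\mathbf k-u\mathbf p|^2)\big\rangle,\\
\Phi_c&=-2\int_E^\infty d\varepsilon\,f(\varepsilon)\int_0^\infty\frac{u\,du}{1+u}\,\big\langle f(|(1+u)\mathbf k-u\mathbf p|^2)\big\rangle .
\end{aligned}
$$

Here $p^2=\varepsilon$, $k^2=|E-\varepsilon|$, and the average is over the angle $\theta$ between $\mathbf p$ and $\mathbf k$.

### A.2 Degenerate limit

We drop exponentially small terms and introduce the moments

$$
P_n=\int_E^\infty(\varepsilon-E)^nf\,d\varepsilon,\qquad H_n=\int_0^E(E-\varepsilon)^n(1-f)\,d\varepsilon .
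$$

They are $O(\lambda^{n+1})$ and satisfy

$$
P_0-H_0=-\omega,\qquad 2(P_1+H_1)=\omega^2+\pi^2T^2/3 .
$$

In $\Phi_a$ and $\Phi_b$, write the arguments of the two Fermi functions as $E(1+e)$ and $E(1+e')$, and put $v=u^2-1$. Then

$$
e'=e+v+2ev-2\sqrt{v(1+v)e(1+e)}\cos\theta .
$$

The angular average gives $e'$ the density $\pi^{-1}[2v(e+e'+2ee')-v^2-(e-e')^2]^{-1/2}$. As a function of $v$, this is a normalized arcsine distribution centered at $e+e'+2ee'$. Since $u\,du/(1+u)=(\frac14-\frac v{16}+\cdots)\,dv$, the joint weight of $e$ and $e'$ is

$$
\frac14-\frac{e+e'}{16}+\cdots .
$$

In $\Phi_a$, the vector $(\mathbf p,\mathbf k)$ is uniform on a sphere in four dimensions. Hence each of the two arguments is separately uniform on $[0,E]$. Writing $f=1-(1-f)$ in $\Phi_a$, we obtain

$$
\Phi_a+\Phi_b=-(1-\ln2)(E-2H_0)+\frac{P_0^2-H_0^2}{4E}-\frac{P_0P_1+H_0H_1}8+O(\lambda^4). \tag{A4}
$$

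In $\Phi_c$, we write the second Fermi function as an average of step functions, whose edge $E(1+e')$ is distributed with weight $-f'$. Put

$$
d=|\mathbf k-\mathbf p|^2/E=1+2e-2\sqrt{e(1+e)}\cos\theta,\qquad \beta=e'-e .
$$

The step restricts $u$ to $0<u<u_0$, where $(1+u_0)(u_0d-1)=\beta$. The $u$ integral is $u_0-\ln(1+u_0)$. At $\beta=0$ we have $u_0=1/d$, and the $\beta$ derivative of this integral is $(1+d)^{-2}$. At $d=1$ we have $u_0=\sqrt{1+\beta}$. The required averages are

$$
\langle d^{-1}\rangle=1,\quad\langle\ln d\rangle=\ln(1+e),\quad
\langle\ln(1+d)\rangle=\ln(1+e+\sqrt{1+e}),\quad
\langle(1+d)^{-2}\rangle=\frac1{4\sqrt{1+e}} .
$$

Through second order in $e$ and $e'$, they give

$$
\begin{aligned}
\langle u_0-\ln(1+u_0)\rangle&\simeq1-\ln\left(1+\frac1{\sqrt{1+e}}\right)+\frac\beta{4\sqrt{1+e}}-\frac{\beta^2}{32}\\
&\simeq1-\ln2+\frac{e'}4-\frac{e'^2}{32}-\frac{ee'+e^2}{16}.
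\end{aligned}
$$

The mean and mean square of $Ee'$ are $P_0-H_0$ and $2(P_1+H_1)$. Therefore

$$
\Phi_c=-2(1-\ln2)P_0-\frac{P_0(P_0-H_0)}{2E}
+\frac{P_0(P_1+H_1)+P_1(P_0-H_0)+P_2}8+O(\lambda^4). \tag{A5}
$$

Adding Eqs. (A4) and (A5),

$$
\Phi=-(1-\ln2)(1-\omega)-\frac{\omega^2}{4E}+\frac{P_2}8-\frac\omega{16}\left(\omega^2+\frac{\pi^2T^2}3\right)+O(\lambda^4).
$$

The remainder consists of higher moments, and each $E$ derivative lowers its order by at most one. Using $P_2''=2P_0$ and $P_0=T\ln(1+e^{-\omega/T})$ in Eq. (A3), we find

$$
\frac{\partial_\omega\delta\rho_2}{g^2\rho_0}=\frac\omega8+\frac{P_0}4+O(\lambda^2)=T\phi(\omega/T)+O(\lambda^2). \tag{A6}
$$

As a check, Eq. (A3) gives $\rho(0)/\rho_0=1+(\frac12-\ln2)g^2$ at $T=0$. This equals $Zm^*/m$ with the known values $m^*/m=1+g^2/2$ and $Z\approx1-0.693g^2$ [13,14]. The absence of an $|\omega|$ term in $\delta\rho_2$ agrees with Ref. [9].

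## Appendix B: Third order

In Eq. (5), write $(1-h)^2=h^2+2(1-h)-1$. The last term gives a constant self-energy. The middle term gives $-2g\Sigma_2$, whose contribution to the slope is $O(g^3\lambda)$. It remains to treat the vertices $F=\ell^2$ in Eq. (4) and $F=h^2$ in Eq. (5). We omit the common factor $g^3$.

Using smooth cutoffs of width $\delta$, we separate the neighborhoods of $q=0$ and $q=2$ from the remaining momenta. We take $\lambda\to0$ first and then $\delta\to0$.

### B.1 Bubbles at zero temperature

Let $R=\sqrt{(q^2-i\nu)^2-4q^2}$, with ${\rm Re}\,R>0$. The Lindhard function [15] gives $h={\rm Re}\,R/q^2$. With $W=1+i\nu/2-q^2/4$, the pair bubble (cf. Ref. [13]) gives

$$
\ell=\frac12\ln(-W)+\int_0^1\frac{d\varepsilon}{\sqrt{(\varepsilon+q^2/4-W)^2-\varepsilon q^2}}
=\frac12\ln\left(\frac{q^2}4\,\frac{R-i\nu}{R+i\nu}\right). \tag{B1}
$$

In particular, $\ell(q,0)=\ln(q/2)$, and $h(q,0)=0$ for $q<2$.

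### B.2 Momenta near $2k_F$

At a distance $\kappa\gtrsim\lambda$ from $(q,\nu)=(2,0)$, both $\ell^2$ and $h^2$ are $O(\kappa)$, and $|R|\sim\kappa^{1/2}$. The slope kernels in Eq. (B4) below are $O(\kappa^{-5/2})$, and the integration area is $O(\kappa^2)$. Each scale therefore contributes $O(\kappa^{1/2})$.

In the core $\kappa\lesssim\lambda$, the kernel (A2) scales as $\lambda^{-3/2}$. This gives a term of size $\lambda^{3/2}$ in the DOS, consistent with Ref. [10], and hence $\lambda^{1/2}$ in its slope. The whole neighborhood contributes $O(\delta^{1/2})$ and drops out.

### B.3 Small momenta

Here we linearize the dispersion. Curvature corrections carry an extra factor of $q$, $|\nu|$, or $\lambda$, and change the slope by $O(\delta\ln^2\delta)$. For $\omega_n>0$, the $\xi$ and angular integrals in Eq. (6) give

$$
\delta G_{pp}=i\pi\rho_0\,T\sum_{\nu<\omega_n}[\,\ell^2\,]_{2\omega_n-\nu},\qquad
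[F]_\Omega=\int_0^\infty\frac{\Omega\,Q\,dQ}{(\Omega^2+Q^2)^{3/2}}\,F, \tag{B2}
$$

where $Q=v_Fq$. The ultraviolet cutoff affects the sum by a real linear function of $\omega_n$, plus terms whose contribution to the slope vanishes as $\lambda/\delta\to0$. A real linear function gives no $\omega$ dependence in the DOS. Appendix C shows that the rest of Eq. (B2) contributes $\psi(\omega/T)$ to the slope.

For the particle-hole diagram, the corresponding sum is $T\sum_{\nu<-\omega_n}[h^2]_{|\nu|}$. Since $h^2=\nu^2/(\nu^2+Q^2)$, every term equals $1/3$. The sum is linear in $\omega_n$ and does not contribute.

### B.4 Remaining momenta

In this region the self-energy is smooth in $\xi$ near the Fermi surface, and its imaginary part is $O(\lambda^2)$. Equation (6) reduces to $\delta\rho=-\rho_0\,\partial_\xi\Sigma|_{\xi=\omega}+O(\lambda^2)$. The limiting slope, in units of $\rho_0$, is therefore

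$$
S=-(\partial_\xi+\partial_\omega)\,\partial_\xi\Sigma\,\big|_{\xi=\omega=T=0}.
$$

We evaluate this on the imaginary axis. The angular average of the internal propagator is $-[\alpha^2-4q^2(1+\xi)]^{-1/2}$, where $\alpha=q^2+\xi\pm i\omega_n-i\nu$. The upper sign applies to $\Sigma_{pp}$ and the lower to $\Sigma_{ph}$. Differentiation gives

$$
S_{pp}=\frac1\pi\int q\,dq\,d\nu\,FD_{pp}+\frac14\big\langle q\,\partial_qF(q,0)\big\rangle,\qquad
S_{ph}=\frac1\pi\int q\,dq\,d\nu\,h^2D_{ph}, \tag{B3}
$$

where, with $\alpha=q^2-i\nu$,

$$
D_{pp}=\frac2{R^3}-\frac{6(\alpha-2q^2)(\alpha-q^2)}{R^5},\qquad
D_{ph}=\frac{6q^2(\alpha-2q^2)}{R^5}. \tag{B4}
$$

The second term of $S_{pp}$ comes from the jump of the averaged propagator at zero internal frequency. This jump gives $\partial_\xi\langle F(|\mathbf p+\mathbf p_1|,0)\rangle$, averaged over $\mathbf p_1$ on the Fermi surface. There $q=2\cos(\theta/2)$ with $0<\theta<\pi$, and $\partial_\xi\ln q=1/4$. For $F=\ell^2$, the term equals

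$$
\tfrac12\langle\ln\cos(\theta/2)\rangle=-\tfrac12\ln2. \tag{B5}
$$

Its particle-hole counterpart vanishes, because $h(q,0)=0$ for $q<2$.

We now use a rational form of the elliptic coordinates familiar from the two-dimensional Lindhard function. For $0<s<1$ and $y\in\mathbb R$, set

$$
Y=-iy,\qquad q^2=\frac4{(1-s^2)(1-Y^2)},\qquad\nu=syq^2 .
$$

Then $R=q^2(s+Y)$, $\alpha=q^2(1+sY)$, $h=s$, and $q\,dq\,d\nu=\frac14q^6(s^2-Y^2)\,ds\,dy$.

For the particle-hole diagram,

$$
S_{ph}=\frac3{2\pi}\int_0^1s^2ds\int_{-\infty}^\infty dy\,\frac{(s-Y)(sY-1)}{(s+Y)^4}=0,
$$

since the integrand is analytic for ${\rm Re}\,Y>0$ and decays as $Y^{-2}$.

The integral in $S_{pp}$ equals $-I[F]$, where

$$
I[F]=\frac1\pi\int ds\,dy\,F\,k,\qquad
k=\frac{(Y-s)\,[(s+Y)^2+3sY(1-sY)]}{2(s+Y)^4}.
$$

With $A=(1-s)(Y-1)$ and $B=(1+s)(1+Y)$, Eq. (B1) becomes

$$
e^{2\ell}=-\frac{1-1/B}{A(A+1)}. \tag{B6}
$$

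The imaginary part of $\ell^2k$ is odd in $y$, and its real part is absolutely integrable. We may therefore use any cutoff symmetric in $y$. We choose $|y|<A_0/(1-s)$, with $A_0\to\infty$, and deform the contour into ${\rm Re}\,Y>0$.

On the large arcs, $k\simeq(1-3s^2)/(2Y)$, while $\ell$ is independent of $s$ up to $O(1/A_0)$. The arcs thus give no contribution, because $\int_0^1(1-3s^2)\,ds=0$.

The only singularity is the cut $Y>1$. Above and below it, $\ell=\ell_r\pm i\pi/2$, where

$$
2\ell_r=\ln(1-1/B)-\ln[A(A+1)].
$$

The region $0<s<1<Y$ maps one-to-one onto $A>0$, $B>A+2$, with $dA\,dB=2(Y-s)\,ds\,dY$. Hence

$$
I[\ell^2]=\int_0^\infty dA\int_{A+2}^\infty dB\;2\ell_r\,\hat k,\qquad
\hat k=\frac{(A+B)^2-3(B-A-2)(B-A-4)}{(A+B)^4}.
$$

The two marginals of $\hat k$ are elementary. With $V=1-2/B$,

$$
\int_{A+2}^\infty\hat k\,dB=\frac1{4(A+1)^2},\qquad
dB\int_0^{B-2}\hat k\,dA=\left[2V-\frac12+\frac1{2(1+V)^2}\right]dV .
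$$

The term containing $\ln(1-1/B)$ converges absolutely, so its order of integration may be reversed. We obtain

$$
\begin{aligned}
I[\ell^2]&=-\int_0^\infty\frac{\ln[A(A+1)]}{4(A+1)^2}\,dA
+\int_0^1\left[2V-\frac12+\frac1{2(1+V)^2}\right]\ln\frac{1+V}2\,dV\\
&=-\frac14+\left(\frac54-2\ln2\right)=1-2\ln2 .
\end{aligned}
$$

Together with Eq. (B5), this gives $S_{pp}=\frac32\ln2-1=b$.

For $F=\ell$, the same steps give $I[\ell]=\int_0^\infty dA/[4(A+1)^2]=\frac14$, and so $S_{pp}=-\frac14+\frac14=0$. This independently confirms that the second-order slope vanishes at $\omega=T=0$.

## Appendix C: The pairing cusp

Measure $Q$ in units of $2\pi T$, and put $\nu=2\pi Tj$ and $\omega_n=\pi T\zeta$, with $\zeta=2n+1$. The linearized pair bubble is

$$
\Pi/\rho_0=2\sum_{l\ge0}\big[(2l+1+|j|)^2+Q^2\big]^{-1/2}.
$$

Writing each term as a Laplace transform of the Bessel function $J_0$ gives

$$
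\ell=-\int_{r_0}^\infty\frac{dr}{\sinh r}\,e^{-|j|r}J_0(Qr),
$$

where the cutoff $r_0\sim T$ absorbs the additive constant.

The average in Eq. (B2) satisfies $[J_0(Qr)]_\Omega=e^{-\Omega r}$. By the addition theorem for $J_0$, we then have $\delta G_{pp}=i\pi\rho_0T\,\mathcal S(\zeta)$, with

$$
\mathcal S=\int\frac{dr_1\,dr_2}{\sinh r_1\sinh r_2}\int_0^\pi\frac{d\theta}\pi
\sum_{j\le n}e^{-|j|(r_1+r_2)-(\zeta-j)r_3}.
$$

Here $r_3^2=r_1^2+r_2^2+2r_1r_2\cos\theta$.

Define $a=(r_1+r_2-r_3)/2$ and $\sigma=a+r_3$. Summing the geometric series for $j\le0$ and $1\le j\le n$ gives

$$
\sum_{j\le n}e^{-|j|(r_1+r_2)-(\zeta-j)r_3}
=\frac{\sinh(a+\sigma)}{2\sinh a\,\sinh\sigma}\,e^{-\zeta r_3}-\frac{e^{-\zeta\sigma}}{2\sinh a}. \tag{C1}
$$

The measure and the hyperbolic factors become

$$
dr_1\,dr_2\,\frac{d\theta}\pi=\frac{r_3\,dr_3\,da\,dr_1}{\pi\sqrt{a\sigma(r_1-a)(\sigma-r_1)}},\qquad
\frac1{\sinh r_1\sinh r_2}=\frac{\coth r_1+\coth r_2}{\sinh(a+\sigma)} .
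$$

Integrating their product over $a<r_1<\sigma$ yields $2\Lambda(a,\sigma)\,dr_3\,da/[a\sinh(a+\sigma)]$. We set $\tau=r_3$ in the first term of Eq. (C1) and $\tau=\sigma$ in the second. This gives

$$
\mathcal S(\zeta)=\int d\tau\,w(\tau)\,e^{-\zeta\tau}, \tag{C2}
$$

with $w$ as in Eq. (9), apart from the cutoff at $\tau\lesssim r_0$.

The properties of $w$ follow from rewriting Eq. (10) as an average over a uniform angle $\vartheta$:

$$
M=\langle r\coth r\rangle,\qquad\frac1r=\frac{\cos^2\vartheta}a+\frac{\sin^2\vartheta}\sigma .
$$

In this average, $\langle r\rangle=\sqrt{a\sigma}$ and $\langle r^2\rangle=\sqrt{a\sigma}\,(a+\sigma)/2$. We also use $0<(r\coth r)'\le\min(1,2r/3)$.

First, $\Lambda$ increases with $\sigma$, so $w>0$.

Second, $\partial_\sigma M\le\frac12\sqrt{a/\sigma}$, so the numerator in Eq. (9) is $O(a^{3/2})$ as $a\to0$. The divergences of the two terms in Eq. (C1) therefore cancel, and $r_0$ can be removed at fixed $\tau$. The factor $1/\sinh(\tau+a)$ makes $w$ decay exponentially at large $\tau$.

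Third, at small $\tau$ we may replace $M$ by $1$ and each hyperbolic sine by its argument. The bounds above show that this changes $w$ by $O(1)$. Rescaling $a$ by $\tau$, we find

$$
w(\tau)=\frac1{\tau^2}\left[\int_0^1\frac{da}{(1+a)^2}+\int_1^\infty\frac{da}{a^2(1+a)^2}\right]+O(1)
=\frac{2(1-\ln2)}{\tau^2}+O(1). \tag{C3}
$$

Equation (C2) is analytic for ${\rm Re}\,\zeta>0$. The continuation $\zeta\to-i\omega/\pi T$ gives

$$
\frac{\delta\rho(\omega)-\delta\rho(0)}{\rho_0}
=g^3\,T\int_0^\infty d\tau\,w(\tau)\left(1-\cos\frac{\omega\tau}{\pi T}\right),
$$

which converges without a cutoff. Its $\omega$ derivative is $g^3\psi(\omega/T)$.

By Eq. (C3), the function $\tau w(\tau)-2(1-\ln2)e^{-\tau}/\tau$ is integrable. The Riemann–Lebesgue lemma then shows that $\psi(x)-\frac2\pi(1-\ln2)\arctan(x/\pi)$ is continuous and vanishes at infinity. This establishes Eq. (11) and completes the derivation of Eq. (7).

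## References

1. M. Feld, B. Fröhlich, E. Vogt, M. Koschorreck, and M. Köhl, Nature **480**, 75 (2011).
2. F. Marsiglio, P. Pieri, A. Perali, F. Palestini, and G. C. Strinati, Phys. Rev. B **91**, 054509 (2015).
3. M. Matsumoto, R. Hanai, D. Inotani, and Y. Ohashi, arXiv:1710.01479.
4. M. Bauer, M. M. Parish, and T. Enss, Phys. Rev. Lett. **112**, 135302 (2014).
5. S. Ramachandran, S. Jensen, and Y. Alhassid, arXiv:2212.14880; see also arXiv:2511.20599.
6. D. S. Petrov, M. A. Baranov, and G. V. Shlyapnikov, Phys. Rev. A **67**, 031601(R) (2003).
7. E. Abrahams, M. Redi, and J. W. F. Woo, Phys. Rev. B **1**, 208 (1970); C. Di Castro, R. Raimondi, C. Castellani, and A. A. Varlamov, Phys. Rev. B **42**, 10211 (1990).
8. D. V. Khveshchenko and M. Reizer, Phys. Rev. B **57**, R4245 (1998); E. G. Mishchenko and A. V. Andreev, Phys. Rev. B **65**, 235310 (2002).
9. A. V. Chubukov, D. L. Maslov, S. Gangadharaiah, and L. I. Glazman, Phys. Rev. B **71**, 205112 (2005).
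10. T. A. Sedrakyan, E. G. Mishchenko, and M. E. Raikh, arXiv:cond-mat/0702252.
11. R. Shankar, Rev. Mod. Phys. **66**, 129 (1994); A. V. Chubukov and D. L. Maslov, Phys. Rev. B **68**, 155113 (2003).
12. P. Pieri, A. Perali, and G. C. Strinati, Nat. Phys. **5**, 736 (2009).
13. J. R. Engelbrecht, M. Randeria, and L. Zhang, Phys. Rev. B **45**, 10135 (1992); J. R. Engelbrecht and M. Randeria, Phys. Rev. B **45**, 12419 (1992).
14. A. V. Chubukov and D. L. Maslov, Phys. Rev. B **81**, 245102 (2010).
15. F. Stern, Phys. Rev. Lett. **18**, 546 (1967).
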